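\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Core}{\mathrm{Core}}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\High}{\mathrm{High}}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\artanh}{artanh}

\title{Approximating Degeneracy Below Factor Two\\ in Almost-Optimal Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor $n^{o(1)}$, the complexity of approximating the degeneracy $\kappa$ of an $n$-vertex graph within any fixed ratio strictly between $1$ and $2$. We compute a $(1+o(1))$-approximation with $n^{1+o(1)}/\sqrt{\kappa}$ adjacency-list queries and time, and we prove that every ratio $2-\eps$ requires $\tilde\Omega(n/\sqrt{\kappa})$ queries. The best previous bound in this range was $O(n\log n)$, due to King, Thomo, and Yong. Dai, Ghaffari, and Portmann reach a large constant ratio with $\tilde O(n/\kappa)$ queries. Our lower bound shows that no algorithm of that complexity can approximate degeneracy within $2-\eps$.

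Below ratio $2$, iterative peeling can take polynomially many rounds, which is too deep for recursive sampling. We instead \emph{learn} the current degrees while peeling proceeds. A perceptron predicts them from birthday collisions between neighborhoods, and a short sequence of further perceptrons corrects the errors of the first until none remain.
\end{abstract}

\section{Introduction and Related Work}

The \emph{$\theta$-core} $\Core(\theta)$ of a graph $G=(V,E)$ is the largest vertex set that induces minimum degree at least $\theta$. The \emph{degeneracy} $\kappa$ is the largest $\theta$ for which this core is nonempty. It is a standard measure of sparsity, and it is tied to the arboricity $\lambda$ by $\lambda\le\kappa\le2\lambda-1$. This paper asks how much of a graph must be read in order to estimate $\kappa$ accurately.

\paragraph{Computing the degeneracy.}
\emph{Iterative peeling} finds $\Core(\theta)$ by repeatedly deleting a vertex of degree less than $\theta$, and it yields $\kappa$ in linear time~\cite{MB}. Peeling a random sparsifier gives a $(1+\eps)$-approximation~\cite{FT,ELM}. King, Thomo, and Yong~\cite{KTY} achieve this ratio in $O(n\log n)$ time for fixed $\eps$. All these algorithms visit every vertex.

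\subsection{Setup}

\paragraph{Model.}
The input is a simple graph on $\{1,\dots,n\}$ with at least one edge. A query returns either the degree of a given vertex or a given entry of its adjacency list. An $\alpha$-approximation is a number in $[\kappa/\alpha,\kappa]$.

\paragraph{How many queries are needed?}
A hidden clique on $\kappa+1$ vertices shows that any constant approximation needs $\Omega(n/\kappa)$ queries. For accurate estimates, this leaves the whole range from $n/\kappa$ to $n$ open.

\subsection{Earlier algorithms, and our result}

Eden, Mossel, and Ron~\cite{EMR} gave an $O(\log^2n)$-approximation of arboricity, and hence of degeneracy, in $\tilde O(n/\kappa)$ time. They asked whether the ratio can be improved. Dai, Ghaffari, and Portmann~\cite{DGP} reduced it to a constant. They left the best constant open and doubted that their method could get near $2$.

\paragraph{Our result.}
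For degeneracy, we settle the complexity of all fixed ratios in $(1,2)$ up to a factor $n^{o(1)}$. It lies at neither end of the range above.

\begin{theorem}\label{thm:upper}
There is a randomized algorithm that, on any $n$-vertex graph of unknown degeneracy $\kappa$, with high probability outputs $\hat\kappa$ with $(1-1/\log n)\kappa\le\hat\kappa\le\kappa$ and has query and time complexity
\[
\frac{n}{\sqrt\kappa}\cdot2^{O(\log^{3/4}n\,\sqrt{\log\log n})}=\frac{n^{1+o(1)}}{\sqrt\kappa}.
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $\eps\in(0,1)$ there is $c>0$ such that the following holds whenever $1/c\le k\le cn/\log n$. Any algorithm that computes a $(2-\eps)$-approximation with probability $2/3$ on all $n$-vertex graphs with $k/2\le\kappa\le2k$ makes at least $cn/(\sqrt k\log k)$ queries in the worst case on these graphs.
\end{theorem}

Theorem~\ref{thm:upper} assumes nothing about the maximum degree or the expansion of the graph. The algorithm also samples from approximate cores; see Proposition~\ref{prop:comp}. The two theorems concern degeneracy. We make no claim about the best ratio for arboricity, or about the exact complexity of ratios $2$ and above.

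\subsection{Method}

\paragraph{The limits of recursion.}
The algorithms of~\cite{EMR,DGP} decide whether a vertex is peeled by recursing on a sample of its neighbors. Their cost is small because the peeling threshold is far above $\kappa$, so the graph shrinks quickly. Now take a path and blow up each vertex into an independent set of size $k$. At a threshold between $k$ and $2k$, peeling moves in from the two ends and needs $\Theta(n/k)$ rounds. We must follow such a wave without touching most vertices, and without losing accuracy in each round.

\paragraph{Learning the degrees.}
Let $k=\Theta(\kappa)$. The number of deleted neighbors of $v$ is the inner product of $\one_{N(v)}$ with the indicator vector of the deleted set. If all degrees are $O(k)$, a perceptron learns this linear function to accuracy $o(k)$ after about $n/k$ mistakes. We can therefore train it on about $n/k$ random vertices. Its predictions are signed sums of the intersection sizes $|N(v)\cap N(v')|$ with the training vertices $v'$. By the birthday paradox, about $\sqrt k$ samples from each neighborhood suffice to estimate these sums. This is the source of the bound $n/\sqrt k$.

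\paragraph{Correcting the errors.}
The perceptron errs on a small fraction of the vertices, and errors on just $k$ vertices can start or stop a wave. We therefore run $L$ coupled copies of peeling, called \emph{levels}. Level $m$ uses level $m-1$ as a first guess and learns only its difference from level $L$. The mistake bound is proportional to the size of that difference, so the error sets shrink geometrically with $m$. At the top they are empty.

\paragraph{High degrees.}
A vertex of large degree is expensive to simulate, and many neighbors ask about it. But while many of its neighbors survive, a tiny sample shows that it survives too. By the time it needs a full simulation, few neighbors are left to ask.

\paragraph{Roadmap.}
Section~\ref{sec:lower} proves the lower bound, which shows why collisions are needed. Section~\ref{sec:main} presents and analyzes the algorithm.

\subsection{Other related work}

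\paragraph{Ratio two in other models.}
Approximating degeneracy within a ratio below $2$ is P-complete~\cite{AM}. There are recent lower bounds for such ratios in the distributed setting~\cite{Blin} and, under SETH, in the dynamic setting~\cite{MP}.

\paragraph{Sources of our tools.}
The weights of Lemma~\ref{lem:weights} adapt the pruning of costly neighbors from~\cite{EMR}, and we bound their sum by a recurrence like that of~\cite{DGP}. The mistake bound follows the classical perceptron analysis~\cite{Nov}, and sampled perceptrons appear in~\cite{CHW}. Collision counting in graphs goes back to~\cite{GR}. Training on a random subset of the violated constraints is in the spirit of~\cite{Cla}. We decompose time dyadically as in~\cite{DNPR}, and we control adaptivity by description length as in~\cite{DFH}. The lower bound uses the decay of information in broadcasting on trees~\cite{EKPS}.

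\section{Preliminaries}

\paragraph{Notations.}
We assume that $n$ is large. For a vector $x$ and a set $P$, write $x(P)=\sum_{u\in P}x(u)$. A quantity is \emph{negligible} if it is eventually below every inverse polynomial in $n$. An event has \emph{overwhelming probability} if its complement has negligible probability.

\paragraph{Sampling.}
A \emph{$p$-sample} of a set contains each element independently with probability $p$. A $p$-sample of an adjacency list can be generated in $\tilde O(1)$ time per sampled element, by skipping geometrically distributed gaps. Samples are generated only when needed and are then stored, so every use sees the same sample.

\paragraph{Concentration.}
Besides Chernoff bounds, we use Freedman's inequality~\cite{Fre}. Suppose a martingale starts at $0$, has increments of absolute value at most $b$, and has total conditional variance at most $s$. Then the probability that its absolute value ever reaches $a$ is at most
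\begin{equation}\label{eq:freedman}
2\exp\bigl(-a^2/(2s+2ab/3)\bigr).
\end{equation}

\paragraph{A rough estimate.}
Theorem~1.1 of~\cite{DGP} states that, for an absolute constant $c$, a value in $[\lambda/c,\lambda]$ can be computed with high probability in $\tilde O(n/\lambda)$ queries and time. We may thus assume that we know an integer $k\le n$ with $\kappa\le k=O(\kappa)$.

\section{Warm up: An $\tilde\Omega(n/\sqrt\kappa)$ Lower Bound}\label{sec:lower}

\subsection{Construction}

Choose $\delta=1/r$, for an integer $r\ge3$, so that $2(1-\delta)/(1+\delta)>2-\eps$. Round $k$ down to a multiple of $r$. Put $\mu=1-2\delta$, and choose $\ell=O(\log k)$ with $\mu^{\ell-2}\artanh\mu\le k^{-2}$.

\begin{framed}
\noindent\textbf{The gadget with sign $s\in\{+1,-1\}$.}
There are $2\ell$ layers. Each consists of two \emph{tracks} of $k$ vertices, labeled $+1$ and $-1$. Between consecutive layers, join equal tracks by a $(1-\delta)k$-regular bipartite graph and opposite tracks by a $\delta k$-regular one. Add a clique on track $+1$ of layer $1$, and a clique on track $s$ of layer $2\ell$. Randomly permute the vertex names within each layer, and randomly order each adjacency list.
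\end{framed}

\subsection{Analysis}

\begin{lemma}\label{lem:gap}
If $s=+1$, then $2(1-\delta)k\le\kappa\le2k$. If $s=-1$, then $k\le\kappa\le(1+\delta)k$.
\end{lemma}
\begin{proof}
All degrees lie in $[k,2k]$. If $s=+1$, track $+1$ induces minimum degree at least $2(1-\delta)k$. If $s=-1$, delete track $-1$ from layer $1$ to layer $2\ell$, and then track $+1$ in the opposite direction. Each vertex has at most $(1+\delta)k$ remaining neighbors when it is deleted.
\end{proof}

\begin{lemma}\label{lem:indist}
For an algorithm making $T\le\sqrt k$ queries to the gadget, the transcripts for the two signs have total variation distance $O(T^2/k)$.
\end{lemma}
\begin{proof}
Fix the algorithm's randomness. Reveal the layer and degree of every vertex it sees, and assume that no query is repeated or out of range. At most $2T$ vertices are seen.

Consider the following idealized oracle. An unseen vertex named by the algorithm gets a uniformly random track. A neighbor query at $v$ returns a new vertex, whose layer and track are distributed as those of a uniform neighbor of $v$, with a random unused name from that layer. A real answer is uniform among the neighbors not yet returned from this list, and all degrees and track sizes are at least $k$. So the two oracles can be coupled with failure probability $O(T/k)$ per query.

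An idealized transcript describes a forest. Degrees reveal clique membership in the two end layers, and nothing about tracks elsewhere. Up to a factor independent of $s$, the probability of a given transcript is
\[
W(s)=\sum_\sigma\prod_{uv}(1+\mu\sigma_u\sigma_v).
\]
The product runs over the forest edges between different layers. The sum runs over the track assignments $\sigma$ that, under sign $s$, agree with the observed clique memberships. Call the vertices of the end layers \emph{fixed}.

Delete a forest edge $uv$ between layers $\ell$ and $\ell+1$. This divides $W(s)$ by $1+\mu a_ua_v$, where $a_u$ is the weighted mean of $\sigma_u$ in the remaining tree that contains $u$. Root this tree at $u$, and let $a_x$ be the weighted mean of $\sigma_x$ in the subtree of $x$ alone. A fixed vertex has $a_x=\pm1$. Every other vertex satisfies
\[
\artanh a_x=\sum_{y\text{ child of }x}\artanh(\mu a_y).
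\]
By convexity, $|\artanh(\mu a)|\le\mu|\artanh a|$. Fixed vertices are at distance at least $\ell-1$ from $u$, so $|a_u|\le2T\mu^{\ell-2}\artanh\mu\le2T/k^2$.

Deleting all the middle edges in turn therefore changes $W(s)$ by a factor $1\pm O(T^2/k^2)$. The resulting sum does not depend on $s$, as one sees by flipping all tracks beyond layer $\ell$. Hence $W(+1)/W(-1)=1\pm O(T^2/k^2)$ for every transcript.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $J=\lfloor n/(4k\ell)\rfloor$ independent gadgets, pad with isolated vertices, and mark a uniformly random gadget. All unmarked gadgets have sign $-1$. By Lemma~\ref{lem:gap}, a $(2-\eps)$-approximation reveals the sign of the marked gadget.

Suppose the algorithm makes at most $a^2J\sqrt k$ queries, for a small constant $a$. When all signs are $-1$, the mark is independent of the input. The marked gadget then receives more than $a\sqrt k$ queries with probability at most $a$. Stop the algorithm just before this happens, and apply Lemma~\ref{lem:indist} to the stopped run. The two output distributions are within $a+O(a^2)<1/3$ in total variation, a contradiction.
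\end{proof}

\section{Main Result: A $(1+o(1))$ Approximation Algorithm}\label{sec:main}

\subsection{Algorithm}

\subsubsection{Outline}

Throughout this section, let
\[
g=2^{\lceil\sqrt{\log n\log\log n}\,\rceil},\quad L=\lceil\log^{1/4}n\rceil,\quad Z=g^L,\quad h=\lceil\log(200n)\rceil+1,\quad\eps=1/\log^2n.
\]
These choices give
\begin{equation}\label{eq:params}
\polylog n\le g,\qquad(\polylog n)^{O(\log n/\log g)}=g^{O(1)}=Z^{o(1)},\qquad Z^{-\Omega(L)}\text{ is negligible}.
\end{equation}
Let $H=\Theta(\log^2n)$ be a power of two, and let $C=16H$, $K=g^2k$, and $\rho=Z^2/k$. Our goal is the following comparator.

\begin{proposition}\label{prop:comp}
Suppose we are given an integer $k$ with $\max\{\kappa,Z^{20}\}\le k\le n$ and a threshold $\theta\in[0,k]$. There are a random set $A^*$ and an algorithm with query and time complexity $Z^{O(1)}n/\sqrt k$ such that, with probability at least $0.9$,
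\[
\Core(\theta+\eps k)\subseteq A^*\subseteq\Core(\theta-\eps k)
\]
and the algorithm outputs the intersection of $A^*$ with an independent $\rho$-sample of $V$.
\end{proposition}

We first assign weights to the vertices. We then define an \emph{ideal process} on the whole graph, which produces $A^*$. Finally we describe \emph{monitors}, which simulate just the part of this process that the output depends on.

\subsubsection{Weights and Filters}

\begin{lemma}\label{lem:weights}
There are random weights $\omega(v)\in\{1,2,4,\dots\}$ such that, with probability at least $0.98$,
\begin{equation}\label{eq:weights}
\sum_v\omega(v)\le200n,\qquad\sum_{u\in N(v)}\min\{\omega(u),\omega(v)\}\le Ck\,\omega(v)\quad\text{for all }v.
\end{equation}
For any power of two $x\ge1$, the value $y=\min\{\omega(v),x\}$ can be computed in time $\tilde O(y)$.
\end{lemma}
\begin{proof}
Let $\Gamma(v)$ be a $1/(64k)$-sample of $N(v)$. Let $\omega(v)$ be the least $x\in\{1,2,4,\dots\}$ with
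\begin{equation}\label{eq:defw}
\sum_{u\in\Gamma(v)}\min\{\omega(u),x/H\}\le x/8,
\end{equation}
or $\infty$ if there is none. The condition for $x$ depends only on the conditions for smaller values, so the weights are well defined.

\emph{Total weight.} Order the vertices so that each has at most $k$ later neighbors. With overwhelming probability, every $\Gamma(v)$ contains at most $H/16$ later vertices, and these contribute at most $x/16$ to \eqref{eq:defw}. Then $\omega\le\omega^*$ by induction along the order, where
\[
\omega^*(v)=1+32\sum_{u\in\Gamma(v),\ u\text{ earlier}}\omega^*(u).
\]
For earlier $u$, the value $\omega^*(u)$ is independent of $\Gamma(v)$. Thus $\sum_v\E\omega^*(v)\le n+\frac12\sum_u\E\omega^*(u)$. This sum is at most $2n$, and Markov's inequality gives the first bound with probability $0.99-o(1)$.

\emph{Local bound.} Fix $v$ and $x\le200n$, and let $\omega'$ be the weights obtained by forcing $\omega'(v)=\infty$. The numbers $a_u=\min\{\omega'(u),x/H\}$ are independent of $\Gamma(v)$. If $\omega(v)=x$, they equal $\min\{\omega(u),x/H\}$. If $\sum_{u\in N(v)}a_u>16kx$, their sum over $\Gamma(v)$ has mean above $x/4$, so it is at most $x/8$ with probability at most $e^{-H/32}$. A union bound over $v$ and $x$, together with $\min\{\omega(u),x\}\le Ha_u$, gives the second bound.

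\emph{Time.} Test \eqref{eq:defw} for $x'=1,2,\dots,x/2$ until a test succeeds. Compute the terms recursively, and abort a test once its sum exceeds $x'/8$. Tests with $x'\le H$ take $O(H)$ steps each. In any other test, the computed terms are at least $1$ and sum to at most $x'/4$. Suppose inductively that a call returning $y$ takes at most $ay$ steps. The tested values $x'$ sum to at most $2y$, so the present call takes at most $O(H\log H)+(a+O(1))y/2$ steps. This is at most $ay$ for a suitable $a=O(H\log H)$.
\end{proof}

We condition on \eqref{eq:weights}. Define the \emph{light} and \emph{heavy} neighbors of $v$ by
\[
N^-(v)=\{u\in N(v):\omega(u)\le\omega(v)/g\},\qquad N^+(v)=N(v)\setminus N^-(v).
\]
By doubling the cutoff $x$, we can classify a neighbor in time $\tilde O(g\min\{\omega(u),\omega(v)\})$. From \eqref{eq:weights},
\begin{equation}\label{eq:degrees}
\deg(v)\le Ck\,\omega(v),\qquad|N^+(v)|\le K,\qquad|\{v:u\in N^-(v)\}|\le Ck.
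\end{equation}
Let $V_i=\{v:\omega(v)=2^i\}$ for $0\le i<h$. Call $(i,j)$ \emph{admissible} if $2^j>2^i/g$, and put $D_{ij}=\max\{1,2^{j-i}\}$. A vertex of $V_i$ cannot afford to test many neighbors for membership in $V_j$, so we use a cheaper filter.

\begin{lemma}\label{lem:filter}
For each admissible $(i,j)$ there is a random set $U_{ij}\subseteq\{u:\omega(u)>2^i/g\}$ whose membership can be tested in time $\tilde O(2^i)$. With overwhelming probability, $V_j\subseteq U_{ij}$, and every $u\in U_{ij}$ has at most $4CkD_{ij}$ neighbors in $V_i$.
\end{lemma}
\begin{proof}
Accept $u$ if $\omega(u)>2^i/g$ and the sum of $\min\{\omega(v),2^i\}$ over a $1/(kD_{ij})$-sample of $N(u)$ is at most $2C2^i$. Stopping once the sum is too large gives the time bound. For $u\in V_j$, the mean of the sum is at most $C2^i$ by \eqref{eq:weights}. If $u$ has more than $4CkD_{ij}$ neighbors in $V_i$, the mean exceeds $4C2^i$. The terms are at most $2^i$, so Chernoff bounds give both claims.
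\end{proof}

From now on the weights and filters are fixed and have these properties.

\subsubsection{The Ideal Process}

Set
\[
\beta=\frac{k}{\log^6n},\quad\gamma=20h\beta,\quad\Delta_m=2m\gamma,\quad q^-=\frac{\log^{20}n}{k},\quad q^+=\frac{g^3}{k},\quad q=\frac{Z^7}{\sqrt k}.
\]
Note that $\Delta_L+\gamma\le\eps k$. Each vertex $v$ has the following independent \emph{private samples}: a $q^-$-sample $Q^-(v)$ of $N^-(v)$, the $q^+$-samples $Q_0(v),\dots,Q_L(v)$ of $N^+(v)$, and a $q$-sample $B(v)$ of $N(v)$.

The process runs in rounds $t=0,\dots,n$. For $0\le m\le L$, let $A_m(t)$ be the set of vertices \emph{alive at level $m$} at the start of round $t$. Initially $A_m(0)=V$, and no vertex ever dies at level $0$. The result is $A^*=A_L(n+1)$. Each round first trains all predictors and then peels.

There is one \emph{predictor} for each $m\in\{1,\dots,L\}$ and each admissible $(i,j)$. Its task is to estimate $x_t(N(v))$ for $v\in V_i$, where
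\[
x_t=\one_{V_j\cap A_{m-1}(t)}-\one_{V_j\cap A_L(t)}.
\]
When the predictor is clear from context, we write $D=D_{ij}$, $P(v)=N(v)\cap U_{ij}$, and
\[
p=\min\{1,D/\sqrt k\},\qquad\eta=\beta/(hK),\qquad M=Z^2(k^{1/4}+1/p).
\]
We have $N(v)\cap V_j\subseteq P(v)\subseteq N^+(v)$. Hence $|P(v)|\le K$ and $x_t(P(v))=x_t(N(v))$.

Independently for each predictor, every $v\in V_i$ is a \emph{trainer} with probability $\rho$ and has a $p$-sample $S(v)$ of $P(v)$. Let $\cI(t)$ be the partition of $(0,t]$ into at most $h$ dyadic intervals given by the binary expansion of $t$. The predictor keeps a sparse vector $w_I$, initially zero, for each dyadic interval $I\subseteq(0,n]$.

\begin{framed}
\noindent\textbf{Training predictor $(m,i,j)$ in round $t$.}
Write $w=\sum_{I\in\cI(t)}w_I$. The \emph{prediction} and the \emph{label} of $v\in V_i$ are
\[
y_{m,j}(v)=\frac{w(B(v))}{q},\qquad
z_{m,j}(v)=\frac{|(Q_L(v)\cap V_j)\setminus A_L(t)|-|(Q_{m-1}(v)\cap V_j)\setminus A_{m-1}(t)|}{q^+}.
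\]
While some $v\in V_i\cap A_{m-1}(t)\cap A_L(t)$, not yet flagged by this predictor, has $|y_{m,j}(v)-z_{m,j}(v)|>5\beta$, take the smallest such $v$ and do the following.
\begin{enumerate}
\item \emph{Flag} $v$ permanently, and let $\sigma$ be the sign of $z_{m,j}(v)-y_{m,j}(v)$.
\item If $v$ is a trainer, \emph{update}: for each $I\in\cI(t)$, add $(\sigma\eta/p)\one_{S(v)}$ to $w_I$, and then clip its entries to $[-M,M]$.
\end{enumerate}
\end{framed}

\begin{framed}
\noindent\textbf{Peeling in round $t$.}
Using the predictions after training, define
\[
e_m(v,t)=\min\Bigl\{3k,\frac{|Q^-(v)\cap A_m(t)|}{q^-}\Bigr\}
+\max\Bigl\{0,\frac{|Q_0(v)|-|Q_{m-1}(v)\setminus A_{m-1}(t)|}{q^+}-\sum_jy_{m,j}(v)\Bigr\}.
\]
For $m=1,\dots,L$ in order, a vertex $v\in A_{m-1}(t)\cap A_m(t)$ \emph{dies at level $m$} if
\begin{enumerate}
\item[(i)] $e_m(v,t)<\theta-\Delta_m$, or
\item[(ii)] $e_m(v,t)<\theta+\Delta_m$ and $v$ dies at level $m-1$ in this round.
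\end{enumerate}
All other vertices of $A_m(t)$ remain in $A_m(t+1)$.
\end{framed}

\subsubsection{Monitors}

A monitor for $(v,m)$ answers requests ``is $v\in A_m(t)$?'' for nondecreasing values of $t$. Requests with $m=0$ or $t=0$ are trivial. A monitor creates its own child monitors, so there may be many monitors for one pair. It reads past values of the vectors $w$ from a log.

\begin{framed}
\noindent\textbf{Monitor for $(v,m)$.}
The monitor has a \emph{scale} $\alpha\in\{2k,4k,8k,\dots\}$, initially the least one with $\alpha\ge\deg(v)$.

\smallskip\noindent\emph{Idle phase, $\alpha\ge4k$.}
On reaching scale $\alpha$, draw a fresh $(H/\alpha)$-sample of $N^-(v)$, and create a child $(u,m)$ for each sampled $u$. On request $t$, ask the children about $t-1$. If at least $2H$ of them are alive, answer yes. Otherwise discard them, halve $\alpha$, and handle the request again.

\smallskip\noindent\emph{Busy phase, $\alpha=2k$.}
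Compute $\omega(v)$ and the private samples of $v$. Create a child $(v,m-1)$, a child $(u,m)$ for each $u\in Q^-(v)$, and a child $(u,m-1)$ for each $u\in Q_{m-1}(v)$. On request $t$, use them to execute the peeling rule for $v$ in the rounds before $t$ not yet executed, starting from round $0$. Once $v$ is dead at level $m$ or $m-1$, its status at level $m$ is final, and the children receive no more requests.
\end{framed}

\paragraph{The comparator.}
Select the trainers by taking a $\rho$-sample of the triples $(v,m,j)$ and computing $\omega(v)$ for each. A trainer generates its private samples. For each $m'\in\{m-1,L\}$, it creates a monitor for $(v,m')$ and one for each $(u,m')$ with $u\in Q_{m'}(v)$. It asks the latter monitors about $t$ only while it is unflagged and $v\in A_{m-1}(t)\cap A_L(t)$. A monitor that reports a death is busy and knows the weight of its vertex, so the trainer can compute its label.

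Run the training of rounds $0,\dots,n$ on the trainers alone. Flags on other vertices change no vector, so this produces the same updates as the ideal process, provided that the monitors answer correctly. Finally, take a fresh $\rho$-sample of $V$, and use a monitor for $(v,L)$ to test each sampled $v$ for membership in $A^*$. Abort if the time budget $Z^{O(1)}n/\sqrt k$ is exceeded.

\subsection{Discussion}

Three details of the design are essential to the analysis.

\paragraph{Widening thresholds.}
With a single threshold, two accurate levels could disagree on every vertex whose degree is near $\theta$, and their difference would not shrink. Rules (i) and (ii) make an accurate level copy the exact death time of an accurate level below it.

\paragraph{Dyadic intervals.}
The target $x_t$ changes with $t$, and it depends on the predictor's own behavior. In hindsight, however, its increments over the dyadic intervals form one fixed target of small norm.

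\paragraph{Stopping early.}
Level $m$ stops working on $v$ once $v$ is dead at level $m-1$, even if that death was an error. Thus $v$ asks a heavy neighbor about a level only while $v$ itself is alive at that level. This bounds the number of busy monitors, and the next level repairs the error.

\subsection{Analysis}

Write $b_m(v,t)=|N^-(v)\cap A_m(t)|$. Let $\tau_m(v)$ be the round in which $v$ dies at level $m$, or $\infty$ if it never does. Let $X_m=\{v:\tau_m(v)\ne\tau_L(v)\}$, and let $F_m$ be the set of vertices ever flagged by a predictor of level $m$, with $F_0=\emptyset$.

\subsubsection{Accuracy of the Samples}

For a predictor and an interval $I$, define the accumulated sampling noise
\[
\xi_I=\sum\sigma\eta\bigl(\one_{S(v)}/p-\one_{P(v)}\bigr),
\]
where the sum runs over the updates applied to $w_I$ so far.

\begin{lemma}\label{lem:good}
With overwhelming probability, the following hold throughout the ideal process, for all predictors and all applicable vertices and indices.
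\begin{enumerate}
\item[(a)] $|\xi_I(u)|\le M-1$ and $|\xi_I(P(v))|\le\beta/h$.
\item[(b)] $|y_{m,j}(v)-w(P(v))|\le\beta$.
\item[(c)] If $W$ is $V$, $V\setminus A_m(t)$, or $V_j\setminus A_m(t)$, then $|Q_m(v)\cap W|/q^+$ is within $\beta$ of $|N^+(v)\cap W|$. Also, the first term of $e_m(v,t)$ is within $\beta$ of $\min\{3k,b_m(v,t)\}$.
\item[(d)] For $m\ge1$, we have $|\{v\in A_m(t):u\in Q_m(v)\}|\le2q^+(b_m(u,t)+2K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $\Lambda=Z^3D$. By Lemma~\ref{lem:filter} and a Chernoff bound, every $u\in U_{ij}$ has at most $\Lambda$ neighbors that train this predictor. Condition on the trainers, and reveal $S(v)$, one element at a time, only when $v$ updates. Each trainer updates at most once. If $p=1$, there is no noise. Otherwise $\xi_I(u)$ and $\xi_I(P(v))$ are martingales with increments at most $1/p\le\sqrt k$. Their total conditional variances are at most $\Lambda/p=Z^3\sqrt k$ and $K\Lambda/p=g^2Z^3k^{3/2}$, respectively. Both claims follow from \eqref{eq:freedman} and $k\ge Z^{20}$.

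(b), (c) We first show that at all times
\begin{equation}\label{eq:norms}
\|w\|_\infty\le hM\le Z^3\sqrt k,\qquad\sum_{u\in P(v)}w(u)^2\le Z^6k^{3/2}.
\end{equation}
Clipping gives the first bound. If $D\ge k^{1/4}$, then $M\le2Z^2k^{1/4}$, and the second bound follows from $|P(v)|\le K$. If $D<k^{1/4}$, then $M\le2Z^2\sqrt k/D$. With overwhelming probability, there are at most $2pK\Lambda$ pairs of a trainer $v'$ and a vertex of $S(v')\cap P(v)$. Clipping only reduces absolute values, so $\sum_{u\in P(v)}|w(u)|\le2hK\Lambda$. Multiplying by $hM$ proves \eqref{eq:norms}.

Suppose for a moment that the vectors and sets in (b) and (c) were independent of the private samples of $v$. By \eqref{eq:norms}, the estimate in (b) would have variance at most $k^2/Z$ and terms at most $k/Z^4$. The estimates in (c) count at most $K$ elements at rate $q^+$, or at most $3k$ elements at rate $q^-$. (If $b_m(v,t)>3k$, consider any $3k$ of those neighbors.) By \eqref{eq:freedman}, each estimate would fail with probability $\exp(-\Omega(\log^8n))$.

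To remove the assumption, define the \emph{record} of $v$. It consists of the values $\tau_m(v)$ and, for each predictor that flags $v$, the round, loop iteration, and sign of the flag. There are $n^{O(Lh)}=\exp(O(\log^3n))$ possible records. The private samples of $v$ affect the process only through this record. Fix all other randomness. For each possible record, replay the process with the actions of $v$ dictated by that record. Each replay has polynomially many steps and is independent of the private samples of $v$. Take a union bound over all records and steps, considering for (b) only the steps that satisfy \eqref{eq:norms}. The true process is one of the replays, so (b) and (c) follow. Since $\theta+\Delta_L\le2k$, part (c) also implies that
\begin{equation}\label{eq:death}
v\text{ dies at level }m\text{ in round }t\quad\Longrightarrow\quad b_m(v,t)<3k.
\end{equation}

(d) Fix $u$ and $m\ge1$, and modify the process by deleting $u$ from every sample $Q_m(v)$. These samples are used only to count vertices that are dead at level $m$. So the modified process agrees with the true one as long as $u\in A_m(t)$. In the modified process, the set $N(u)\cap A_m(t)$ has size at most $b_m(u,t)+K$ and is independent of the events $u\in Q_m(v)$. A Chernoff bound gives the bound $2q^+(b_m(u,t)+K)$ for all $t\le\tau_m(u)$. For later $t$ the counted set only shrinks, and \eqref{eq:death} bounds its size by $2q^+(3k+K)$.
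\end{proof}

Call the ideal process \emph{good} if (a)--(d) hold.

\subsubsection{Correctness of the Ideal Process}

\begin{lemma}[Mistake bound]\label{lem:mistakes}
In a good process, predictor $(m,i,j)$ makes at most $g^3|X_{m-1}\cap V_j|/k$ updates. Moreover, $\E|F_m|\le\E|X_{m-1}|/Z$, up to a negligible additive term.
\end{lemma}
\begin{proof}
Fix a good outcome. For a dyadic interval $I=(a,b]$, let $x_I=x_b-x_a$. Then $x_t=\sum_{I\in\cI(t)}x_I$. Only coordinates in $X_{m-1}\cap V_j$ ever change, and each goes up at most once and down at most once. Hence $\|x_I\|_\infty\le1$ and $\sum_I\|x_I\|_2^2\le2h|X_{m-1}\cap V_j|$.

Put $w_I^*=w_I-\xi_I$ and $\Phi=\sum_I\|w_I^*-x_I\|_2^2$. Consider an update by $v$ in round $t$. By Lemma~\ref{lem:good}, its prediction is within $2\beta$ of $\sum_{I\in\cI(t)}w_I^*(P(v))$, and its label is within $2\beta$ of $x_t(P(v))$. Therefore
\[
\sigma\sum_{I\in\cI(t)}(x_I-w_I^*)(P(v))>\beta.
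\]
Before clipping, the update adds exactly $\sigma\eta\one_{P(v)}$ to each of these vectors $w_I^*$. It thus decreases $\Phi$ by at least $2\eta\beta-\eta^2hK=\beta^2/(hK)$. Clipping an entry down to $M$ lowers $w_I^*(u)$ to $M-\xi_I(u)\ge1\ge x_I(u)$, which cannot increase $\Phi$. Clipping up to $-M$ is symmetric. Since $\Phi\ge0$, the number of updates is at most $2h^2K|X_{m-1}\cap V_j|/\beta^2\le g^3|X_{m-1}\cap V_j|/k$.

The process does not look at whether $v$ trains a predictor until that predictor flags $v$. So the expected number of updates is exactly $\rho$ times the expected number of flags. An outcome that is not good has at most $n$ updates per predictor. Summing over $(i,j)$ bounds $\E|F_m|$ by $hg^3\E|X_{m-1}|/Z^2$ plus a negligible term.
\end{proof}

Every level tries to estimate
\[
d(v,t)=\min\{3k,b_L(v,t)\}+|N^+(v)\cap A_L(t)|.
\]
This is at most the number of neighbors of $v$ in $A_L(t)$, with equality if $d(v,t)<3k$. Call round $t$ \emph{relevant} for $(v,m)$ if $v\in A_{m-1}(t)\cap A_L(t)$. For $m\ge1$, let $\Low_m$ be the set of $v$ with $e_m(v,t)<d(v,t)-\gamma$ in some relevant round. Let $\High_m$ be the set of $v$ with $e_m(v,t)>d(v,t)+\gamma$ in some relevant round. Put $\Low_0=\emptyset$ and, for $0\le\ell<L$,
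\[
Y_\ell=\bigcup_{m\ge\ell}\Low_m\ \cup\ \bigcup_{m>\ell}\High_m,\qquad F_{\ge\ell}=\bigcup_{m\ge\ell}F_m.
\]

\begin{lemma}[Accurate levels agree]\label{lem:agree}
If $v\notin Y_\ell$, then $\tau_\ell(v)\ge\tau_{\ell+1}(v)=\dots=\tau_L(v)$. In particular, $X_m\subseteq Y_\ell$ for all $m>\ell$.
\end{lemma}
\begin{proof}
If $v$ dies at no level in $[\ell,L]$, there is nothing to prove. Otherwise let $t$ be the first round in which it does, and let $m\ge\ell$ be the lowest level at which it dies in that round. Round $t$ is relevant for level $m$ and for all levels above $\ell$. Since $v\notin Y_\ell$, every $m'>\ell$ satisfies
\[
e_{m'}(v,t)\le d(v,t)+\gamma\le e_m(v,t)+2\gamma.
\]
For $m'>m$ this is less than $\theta+\Delta_{m'}$. By rule (ii), $v$ dies at all higher levels in round $t$.

It remains to show that $m\le\ell+1$. Otherwise $v$ does not die at level $m-1>\ell$ in this round, so level $m$ used rule (i). But then $e_{m-1}(v,t)<\theta-\Delta_m+2\gamma=\theta-\Delta_{m-1}$, and rule (i) also applies at level $m-1$. This is a contradiction.
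\end{proof}

\begin{lemma}[Errors spread little]\label{lem:spread}
In a good process, $|Y_\ell|\le g^{O(1)}|F_{\ge\ell}|$.
\end{lemma}
\begin{proof}
Let $v\in Y_\ell\setminus F_{\ge\ell}$. Consider a level $m$ and a relevant round $t$ that witness $v\in Y_\ell$. Since $v$ is unflagged, each $y_{m,j}(v)$ is within $5\beta$ of its label after training, and hence within $7\beta$ of its target. So the second term of $e_m(v,t)$ is within $(7h+2)\beta$ of $|N^+(v)\cap A_L(t)|$. The first term is within $\beta$ of $\min\{3k,b_m(v,t)\}$. As $\gamma\ge(7h+4)\beta$, one of the following holds.
\begin{itemize}
\item The estimate is too low, $m\ge\ell$, and more than $\beta$ light neighbors $u$ have $\tau_m(u)<\tau_L(u)$.
\item The estimate is too high, $m>\ell$, and more than $\beta$ light neighbors $u$ have $\tau_m(u)>\tau_L(u)$.
\end{itemize}
In both cases these neighbors lie in $Y_\ell$, by Lemma~\ref{lem:agree}.

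Let $n_a$ be the number of vertices of $Y_\ell$ with weight less than $g^a$. Then $n_0=0$, and the last bound of \eqref{eq:degrees} gives $n_{a+1}\le|F_{\ge\ell}|+(Ck/\beta)n_a$. Here $Ck/\beta=\polylog n$, and $a=O(\log n/\log g)$ covers all weights. The claim follows from \eqref{eq:params}.
\end{proof}

\begin{corollary}\label{cor:correct}
With overwhelming probability, $\Core(\theta+\eps k)\subseteq A^*\subseteq\Core(\theta-\eps k)$.
\end{corollary}
\begin{proof}
Up to negligible additive terms, the last three lemmas give
\[
\E|F_{\ge\ell+2}|\le\frac LZ\,\E|Y_\ell|\le Z^{-1/2}\,\E|F_{\ge\ell}|.
\]
Iterating, \eqref{eq:params} shows that $\E|F_{\ge L-1}|$ is negligible. So with overwhelming probability $F_{\ge L-1}$ is empty, and by Lemma~\ref{lem:spread} so is $Y_{L-1}$. Lemma~\ref{lem:agree} then gives $A_L(t)\subseteq A_{L-1}(t)$ for all $t$. Hence every $v\in A_L(t)$ is subject to the peeling rule of level $L$, and $|e_L(v,t)-d(v,t)|\le\gamma$.

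A vertex that dies at level $L$ therefore has fewer than $\theta+\eps k$ neighbors in $A_L(t)$. By induction on $t$, no vertex of $\Core(\theta+\eps k)$ dies at level $L$. Also, in one of the $n+1$ rounds no vertex dies at level $L$. In that round, $A_L(t)$ is empty or induces minimum degree at least $\theta-\eps k$, and it contains $A^*$.
\end{proof}

\subsubsection{Query and Time Complexity}

A \emph{root} is a potential trainer $(v,m,j)$ or a potential final test of a vertex $v$. There are $\polylog n$ roots at each vertex, and the comparator selects each with probability $\rho$. For the analysis, we run \emph{all} roots against the vectors of the ideal process, without letting them perform updates. A potential trainer stops when the ideal process flags it.

Fix a good outcome of the ideal process. Call an idle sample for $(v,m)$ at scale $\alpha$ \emph{faithful} if the following holds for all $t$: it has fewer than $2H$ elements in $A_m(t)$ when $b_m(v,t)\le\alpha$, and at least $2H$ when $b_m(v,t)\ge4\alpha$. Idle samples are independent of the ideal process, so each is faithful with overwhelming probability. In the next two lemmas we stop a root when it or a descendant draws an unfaithful sample. Until then, \eqref{eq:death} and induction show that all its monitors answer correctly. Moreover, a monitor for $(v,m)$ moves down to scale $\alpha$ only on a request $t$ with $b_m(v,t)<8\alpha$.

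\begin{lemma}\label{lem:monitors}
Over all roots, the expected number of monitors for $(u,m)$, $m\ge1$, that reach scale $\alpha$ is at most $Z^{O(1)}\alpha/k$.
\end{lemma}
\begin{proof}
Call this expectation $\nu(u,m,\alpha)$. Put $R(u,m)=\max_\alpha\nu(u,m,\alpha)k/\alpha$ and $R_m=\max_uR(u,m)$, with $R_{L+1}=0$. The expected number of busy monitors for $(u,m)$ is at most $2R(u,m)$. A monitor for $(u,m)$ has one of three kinds of parent.

\emph{A root at $u$, or a busy monitor for $(u,m+1)$.} These contribute at most $\polylog n+2R_{m+1}$.

\emph{A root at $v$, or a busy monitor for $(v,m+1)$, where $u\in Q_m(v)$.} Each $v$ contributes at most $\polylog n+2R_{m+1}$. Let $t_\alpha$ be the first time with $b_m(u,t_\alpha)<8\alpha$. If there is none, scale $\alpha$ is never reached, and for the initial scale $t_\alpha=0$. The parent asks about $t$ only if $v\in A_m(t)$. So its child can reach scale $\alpha$ only if $v\in A_m(t_\alpha)$. By Lemma~\ref{lem:good}(d), there are at most $2q^+(8\alpha+2K)\le g^{O(1)}\alpha/k$ such vertices $v$.

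\emph{A monitor for $(v,m)$, where $u\in N^-(v)$.} There are at most $Ck$ such vertices $v$. Let $R'$ be the largest $R(v,m)$ among them. For each $v$ and each idle scale $\alpha'$, the expected number of children at $u$ is at most $(R'\alpha'/k)(H/\alpha')=R'H/k$. With overwhelming probability, $u\in Q^-(v)$ for at most $2q^-Ck$ vertices $v$; we add this event to the definition of good. The total contribution is then at most $(hCH+4q^-Ck)R'=R'\polylog n$.

Together, these give
\[
R(u,m)\le g^{O(1)}(1+R_{m+1})+\polylog n\cdot\max_{v:\,\omega(v)\ge g\omega(u)}R(v,m).
\]
Unrolling over $O(\log n/\log g)$ increases of weight and using \eqref{eq:params}, we get $R_m\le g^{O(1)}(1+R_{m+1})$. Hence $R_m\le g^{O(L)}=Z^{O(1)}$.
\end{proof}

\paragraph{Skipping uneventful rounds.}
For the time bound, we do not visit every monitor in every round. The times $t$ with $I\in\cI(t)$ are consecutive, and $w_I$ is zero when they begin. So an entry $w(u)$ changes only when an update touches it, or when one of the at most $h$ intervals of such an update leaves $\cI(t)$. We schedule and log these changes for each entry.

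An \emph{event} for a monitor or trainer is its start, a death reported by a child, or a change in an entry that it reads. Between events, its counters and decisions stay the same. It maintains its sums incrementally, and it keeps a priority queue holding its own pending events and the earliest pending event below each child. A request is forwarded only to children with an event due. A new busy monitor takes past changes from the logs and subscribes to future ones. Likewise, a global queue lets the training loop examine only trainers with an event due.

Every child has a lower level than its parent, or the same level and a lower weight. So a tree of monitors has depth $O(Lh)$, and each event costs $\polylog n$ time, including the queue updates along its path to the root.

\begin{lemma}\label{lem:work}
Except for a negligible set of outcomes of the ideal process, the expected total work of all roots is $Z^{O(1)}n\sqrt k$, and all updates together take time $Z^{O(1)}n/\sqrt k$.
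\end{lemma}
\begin{proof}
The bounds below on the private samples and on the sets $S(v)$ are Chernoff bounds. They do not involve the course of the process, and they hold simultaneously with overwhelming probability. We charge a death event to the child that reports it.

\emph{Idle monitors.} We sample $N^-(v)$ by sampling $N(v)$ and classifying the sampled vertices. By \eqref{eq:weights}, at scale $\alpha$ this takes expected time $g^{O(1)}(1+k\omega(v)/\alpha)$. Only scales $\alpha\le2Ck\omega(v)$ occur. By Lemma~\ref{lem:monitors}, the total is $Z^{O(1)}\sum_v\omega(v)=Z^{O(1)}n$.

\emph{Busy monitors and trainers.} In expectation there are $Z^{O(1)}$ of these at each vertex $v$. Classifying a neighbor of $v$ costs at most $\tilde O(g\omega(v))$, and classifying all of them would cost $\tilde O(gk\omega(v))$. So generating $Q^-(v)$ and the sets $Q_m(v)$ costs $g^{O(1)}\omega(v)$. Also, $|B(v)|\le2qCk\omega(v)=Z^{O(1)}\sqrt k\,\omega(v)$. Summing over $v$ gives $Z^{O(1)}n\sqrt k$.

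\emph{Changes of entries.} Fix a predictor. By Lemma~\ref{lem:mistakes}, it makes at most $g^3|V_j|/k$ updates, each touching at most $K$ entries. So its entries change $g^{O(1)}|V_j|$ times in total. By Lemma~\ref{lem:filter}, each $u\in U_{ij}$ lies in $B(v)$ for at most $8qCkD=Z^{O(1)}D\sqrt k$ vertices $v\in V_i$. Since $D|V_j|\le2^j|V_j|\le200n$, the resulting events cost $Z^{O(1)}n\sqrt k$ in expectation.

\emph{Updates.} To generate $S(v)$, take a $p$-sample of $N(v)$, discard its light vertices, and apply the filter to the at most $2pK$ others. By \eqref{eq:weights} and Lemma~\ref{lem:filter}, this costs $g^{O(1)}pk2^i$. We have $p\le D/\sqrt k$ and $D2^i\le g2^j$. Hence the updates of one predictor cost at most $g^{O(1)}|V_j|2^j/\sqrt k\le g^{O(1)}n/\sqrt k$. There are at most $Lh^2$ predictors.
\end{proof}

\subsubsection{Wrap Up}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
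For a root $r$, let $T_r$ be its work when run against the ideal process, truncated at $n^2$ steps but not stopped at unfaithful samples. In a good process, the chance of an unfaithful sample within these steps is negligible. Lemma~\ref{lem:work} therefore gives $\sum_r\E T_r\le Z^{O(1)}n\sqrt k$.

The value $T_r$ is independent of whether $r$ is selected. For a final test this is immediate. A potential trainer stops when it is flagged, and the process has not looked at its coin before then. So the selected roots have expected total work $\rho\sum_r\E T_r=Z^{O(1)}n/\sqrt k$. By Markov's inequality, with probability at least $0.99$ their work is at most $100$ times this bound, which is less than $n^2$. The updates add $Z^{O(1)}n/\sqrt k$.

Suppose that these bounds hold, the process is good, and all idle samples drawn are faithful. By induction on the rounds, the comparator then reproduces the vectors of the ideal process and tests membership in $A^*$ correctly, within its budget. Corollary~\ref{cor:correct} gives the two inclusions. Including Lemma~\ref{lem:weights}, the failure probability is at most $0.03+o(1)$.
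\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Compute the rough estimate $k$, so that $\kappa\le k=O(\kappa)$. If $k<Z^{20}$, read the graph and compute $\kappa$ exactly in time $O(nk)\le Z^{O(1)}n/\sqrt k$.

Otherwise, run the comparator $O(\log n)$ times for each multiple $\theta$ of $\eps k$ in $[0,k]$. If $\theta-\eps k>\kappa$, a successful run outputs the empty set. If $\theta+\eps k\le\kappa$, then in a successful run $A^*$ contains $\Core(\kappa)$, which has more than $\kappa=\Omega(k)$ vertices. A $\rho$-sample meets this core with overwhelming probability.

Let $\theta^*$ be the largest threshold for which most runs have nonempty output. With high probability, $\kappa-2\eps k\le\theta^*\le\kappa+\eps k$. Output $\hat\kappa=\theta^*-\eps k$. Since $3\eps k=O(\kappa/\log^2n)$, we have $(1-1/\log n)\kappa\le\hat\kappa\le\kappa$. The total time is $Z^{O(1)}n/\sqrt\kappa$, and $\log Z=O(\log^{3/4}n\,\sqrt{\log\log n})$.
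\end{proof}

\end{document}
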